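\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Finite $F$-representation type and $F$-regularity]{When does finite $F$-representation type\\ imply $F$-regularity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $F$-purity and strong $F$-regularity are detected by the ranks modulo $p$ of Frobenius summands.
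In particular, a normal singularity of finite $F$-representation type is strongly $F$-regular exactly when one of its $F$-contributors has rank prime to $p$.
The rank condition is needed even for cones over smooth varieties: in every characteristic, we exhibit smooth projective threefolds of finite $F$-representation type whose anti-canonical divisors are not pseudo-effective.
In contrast, an $F$-split smooth projective variety of finite $F$-representation type has big anti-canonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

A ring $R$ of characteristic $p>0$ has \textit{finite $F$-representation type} (FFRT) if only finitely many indecomposable modules occur as direct summands of the Frobenius push-forwards $F^e_*R$.
Smith and Van den Bergh introduced this notion in their work on differential operators~\cite{SVdB}.
Yao singled out the summands that fill a positive proportion of $F^e_*R$ and called them \textit{$F$-contributors}~\cite{Yao}.
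The basic examples are strongly $F$-regular: toric rings, quadrics of dimension at least two, and the cones over Grassmannians of lines studied by Raedschelders, \v{S}penko and Van den Bergh~\cite{RSV}.
In the other direction, Hara and Ohkawa showed that, outside exceptional characteristics, a normal graded surface singularity with FFRT is log terminal~\cite{HO}.
Mallory ruled out FFRT for cones over abelian varieties, over most Calabi--Yau varieties and over complete intersections of general type~\cite{Mal}.

Nevertheless, FFRT does not imply strong $F$-regularity.
Shibuta found rings with FFRT that are not $F$-pure~\cite{Shi}, and modular invariant rings of permutation groups have FFRT~\cite{HS} and are $F$-pure, but need not be Cohen--Macaulay.
This leaves two questions, to which we know of no answer in the literature.
Which property of the summands distinguishes the strongly $F$-regular rings among those with FFRT?
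Does the difference disappear for section rings of smooth projective varieties?

We answer both. For the first, only the ranks of the summands matter, and no finiteness assumption is needed.
Below, $a_e(M)$ is the multiplicity of an indecomposable module $M$ in $F^e_*R$.

\begin{thm}\label{thm:local}
Let $R$ be a complete normal local domain of characteristic $p>0$ and dimension $d>0$, with algebraically closed residue field.
\begin{itemize}
\item[$(1)$] The ring $R$ is $F$-pure if and only if $F^e_*N$ has a direct summand of rank prime to $p$ for some $e>0$ and some finitely generated module $N$.
\item[$(2)$] The following are equivalent:
\begin{itemize}
\item[$(\rm a)$] $R$ is strongly $F$-regular;
\item[$(\rm b)$] $R$ has an $F$-contributor of rank prime to $p$;
\item[$(\rm c)$] $a_e(M)/p^{e(d-1)}$ is unbounded for some indecomposable module $M$ of rank prime to $p$.
\end{itemize}
\end{itemize}
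\end{thm}

Aberbach and Leuschke proved that $R$ is strongly $F$-regular if and only if $R$ itself is an $F$-contributor~\cite{AL}.
Part~(2) says that any module of rank prime to $p$ may take the place of the free module in their theorem.

The endomorphism rings of the modules $F^e_*R$ have been studied as candidates for noncommutative resolutions by Toda and Yasuda~\cite{TY} and by Faber, Muller and Smith~\cite{FMS}.
Part~(1) limits the scope of this construction.

\begin{cor}\label{cor:ncr}
Let $R$ be as above and $N$ a finitely generated module of positive rank.
If $\End_R(F^e_*N)$ has finite global dimension for one $e>0$, then $R$ is $F$-pure.
\end{cor}

There is a parallel statement for projective varieties, in which $a_e(\E)$ denotes the multiplicity of $\E$ in $F^e_*\OO_X$.

\begin{thm}\label{thm:global}
Let $X$ be a normal projective variety of dimension $n>0$ over an algebraically closed field of characteristic $p>0$.
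\begin{itemize}
\item[$(1)$] The variety $X$ is $F$-split if and only if $F^e_*\G$ has a direct summand of rank prime to $p$ for some $e>0$ and some coherent sheaf $\G$.
\item[$(2)$] If $a_e(\E)/p^{e(n-1)}$ is unbounded for some indecomposable sheaf $\E$ of rank prime to $p$, then $X$ is globally $F$-regular.
\end{itemize}
\end{thm}

The second question has a negative answer in every characteristic.
Following Hara~\cite{Har}, we say that $X$ has \textit{globally finite $F$-representation type} (GFFRT) if, for each line bundle $\mathcal L$, only finitely many indecomposable sheaves occur as direct summands of the sheaves $F^e_*\mathcal L$.

\begin{thm}\label{thm:example}
Let $m\ge2$, let $Q>1$ be a power of $p$, and set
$$
X:=\{x_0y_0^Q+\cdots+x_my_m^Q=0\}\subset\mathbb P^m\times\mathbb P^m .
$$
Then $X$ is smooth, and the following hold:
\begin{itemize}
\item[$(1)$] $X$ has GFFRT, and the section ring of every ample line bundle on $X$ has FFRT;
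\item[$(2)$] $X$ is not $F$-split;
\item[$(3)$] $X$ is Fano if $Q\le m$, while $-K_X$ is not pseudo-effective if $Q>m+1$.
\end{itemize}
\end{thm}

These are among the varieties of unseparated flags studied by Haboush and Lauritzen~\cite{HL}; the new assertion is~(1).
Our last theorem shows that positivity of $-K_X$ is restored by a Frobenius splitting, whatever the ranks of the summands are.

\begin{thm}\label{thm:big}
Let $X$ be an $F$-split smooth projective variety of dimension $n>0$.
Assume that $a_e(\E)/p^{e(n-1)}$ is unbounded for some indecomposable sheaf $\E$, as is the case when $X$ has GFFRT.
Then $-K_X$ is big.
\end{thm}

We do not decide whether an $F$-split smooth projective variety with GFFRT must be globally $F$-regular.

\section{Notation and conventions}

We fix an algebraically closed field $k$ of characteristic $p>0$, over which all varieties are defined.
The letter $e$ stands for a positive integer, and $q:=p^e$.
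The absolute Frobenius morphism is written $F$.
The rank of a module or a sheaf is its dimension at the generic point.

In Sections~\ref{section:trace} and~\ref{section:mult}, $(R,\m)$ is a complete normal local domain of characteristic $p$ and dimension $d>0$, with residue field $k$ and fraction field $K$.
Thus $F^e_*R$ is a finitely generated module of rank $q^d$.
The ring $R$ is \textit{$F$-pure} if $R\to F^e_*R$ splits for some $e$.
It is \textit{strongly $F$-regular} if, for each $0\ne c\in R$, the map $R\to F^e_*R$ sending $1$ to $F^e_*c$ splits for some $e$.

A normal projective variety $X$ is \textit{$F$-split} if $\OO_X\to F^e_*\OO_X$ splits for some $e$.
It is \textit{globally $F$-regular} if, for each effective divisor $D$, the map $\OO_X\to F^e_*\OO_X(D)$ splits for some $e$.
It suffices to test Cartier divisors, since every effective Weil divisor on $X$ is bounded above by an effective Cartier divisor.

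The Krull--Schmidt theorem holds for finitely generated $R$-modules and for coherent sheaves on $X$~\cite{Ati}, so the multiplicities $a_e(M)$ and $a_e(\E)$ are well defined.
We call an indecomposable module $M$ an \textit{$F$-contributor} if $\limsup_e a_e(M)/q^d>0$.
Counting ranks shows that a ring with FFRT has an $F$-contributor.
For graded rings, summands are counted up to shift of degrees, and $N(w)_u:=N_{u+w}$.

\section{Trace maps of direct summands}\label{section:trace}

This section turns a direct summand of a Frobenius push-forward into a Frobenius splitting.
The argument is modelled on the theory of relatively projective modules over a finite group, due to Higman and Green~\cite{Hig,Gre}, where a module of dimension prime to $p$ can be projective only relative to subgroups of index prime to $p$.
Summands of rank one were related to Frobenius splittings by Sannai and Tanaka~\cite{ST}.

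Let $X$ be either $\mathrm{Spec}\,R$ or a normal variety, and let $\E$ be a coherent sheaf on $X$.
A local endomorphism $\varphi$ of $\E$ has a trace at the generic point.
At a point $x$ of codimension one, $\varphi$ acts on $\E_x$ modulo torsion, which is a free $\OO_{X,x}$-module, so the trace lies in $\OO_{X,x}$.
As $X$ is normal, we obtain an $\OO_X$-linear map
$$
\tr:\mathcal End(\E)\to\OO_X\qquad\textup{with}\qquad \tr(\mathrm{id}_{\E})=\rank\E .
$$

\begin{prop}\label{prop:trace}
Let $D$ be an effective Cartier divisor on $X$, possibly zero, let $\G$ be a coherent sheaf, and let $\iota:\G(-D)\to\G$ be the natural map.
Suppose that the identity of $\E$ factors as
$$
\E\xrightarrow{\ s\ }F^e_*\bigl(\G(-D)\bigr)\xrightarrow{F^e_*\iota}F^e_*\G\xrightarrow{\ t\ }\E .
$$
If $r:=\rank\E$ is prime to $p$, then $\OO_X\to F^e_*\OO_X(D)$ splits.
\end{prop}

\begin{proof}
A local section $a$ of $\OO_X(D)$ defines a multiplication map $\mu_a:\G(-D)\to\G$, and $\mu_1=\iota$. Put
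$$
\theta(F^e_*a):=\tr\bigl(t\circ F^e_*\mu_a\circ s\bigr).
$$
This is additive in $a$.
For a local function $f$, we have $f\cdot F^e_*a=F^e_*(f^qa)$ and $F^e_*\mu_{f^qa}=f\cdot F^e_*\mu_a$.
Hence $\theta:F^e_*\OO_X(D)\to\OO_X$ is $\OO_X$-linear.
Since $\theta(F^e_*1)=r$ is a unit, $r^{-1}\theta$ is a splitting.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:local}~(1) and~\ref{thm:global}~(1)]
If the Frobenius map splits, then the structure sheaf is a summand of rank one.
The converse is Proposition~\ref{prop:trace} with $D=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ncr}]
Set $M:=F^e_*N$ and $\Lambda:=\End_R(M)$.
The finitely generated projective right $\Lambda$-modules are the modules $\Hom_R(M,M')$, where $M'$ is a direct summand of a finite sum of copies of $M$.
By assumption, there is an exact sequence
$$
0\to\Hom_R(M,M_l)\to\cdots\to\Hom_R(M,M_0)\to\Hom_R(M,R)\to0
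$$
in which each $M_i$ is such a summand.
Taking ranks over $R$ and dividing by $\rank M>0$, we get $\sum_i(-1)^i\rank M_i=1$.
So some $M_i$ has rank prime to $p$.
It is a summand of $F^e_*(N^{\oplus j})$ for some $j$, and Theorem~\ref{thm:local}~(1) applies.
\end{proof}

\begin{rem}
Normality cannot be dropped.
The cusp $C=k[[z^2,z^3]]$ is not $F$-pure, although $F^e_*C$ is a sum of $q$ copies of the rank one module $k[[z]]$.
\end{rem}

\section{Summands with large multiplicity}\label{section:mult}

To use Proposition~\ref{prop:trace} with $D\ne0$, we need a copy of the summand that passes through $F^e_*\OO_X(-D)$.
We show here that such a copy exists as soon as the multiplicity is large enough.

\subsection{The local case}
Fix a discrete valuation ring $V$ of $K$ that dominates $R$, and let $v:K^\times\to\mathbb Z$ be its normalized valuation.

\begin{lem}\label{lem:local}
Let $M$ be an indecomposable finitely generated $R$-module and $0\ne c\in R$.
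Let $\gamma$ be the endomorphism of $F^e_*R$ given by multiplication by $F^e_*c$.
If
$$
a_e(M)>v(c)\,q^{d-1},
$$
then there exist $s:M\to F^e_*R$ and $t:F^e_*R\to M$ with $t\circ\gamma\circ s=\mathrm{id}_M$.
\end{lem}

\begin{proof}
Put $a:=a_e(M)$. Since $a>0$, the module $M$ is torsion-free.
We extend all $R$-linear maps $K$-linearly.
The ring $\Lambda:=\End_R(M)$ is local, and its radical $J$ satisfies $J^l\subseteq\m\Lambda$ for some $l$.
The $V$-span $M_V$ of $M$ in $M\otimes_RK$ is a non-zero finitely generated $V$-module on which $\Lambda$ acts.
Since $V$ dominates $R$, we have $J^lM_V\subseteq\m M_V\ne M_V$, and hence
\begin{equation}\label{eq:proper}
JM_V\ne M_V .
\end{equation}

Consider
$$
L:=\sum_{s\in\Hom_R(M,F^e_*R)}s(M_V)\subseteq F^e_*K .
$$
This is a finitely generated $V$-module, because $\Hom_R(M,F^e_*R)$ is a finitely generated $R$-module.
It is non-zero and stable under multiplication by $F^e_*R$, so its $K$-span is the whole field $F^e_*K$.
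Thus $L$ is a $V$-lattice of rank $q^d$ with $\gamma L\subseteq L$.
The $q$-th power of $\gamma$ is the scalar $c$, so $(\det\gamma)^q=c^{q^d}$. It follows that
\begin{equation}\label{eq:length}
\length_V(L/\gamma L)=v(\det\gamma)=v(c)\,q^{d-1}.
\end{equation}

Choose a split surjection $T=(t_1,\dots,t_a):F^e_*R\to M^{\oplus a}$.
Every composite $t_i\circ s$ lies in $\Lambda$, so $T(L)\subseteq M_V^{\oplus a}$.
Equality holds because $T$ has a section.

Suppose that none of the maps $t_i\circ\gamma\circ s$ is invertible.
Then all of them lie in $J$, so $T(\gamma L)\subseteq(JM_V)^{\oplus a}$, and $T$ induces a surjection
$$
L/\gamma L\to(M_V/JM_V)^{\oplus a}.
$$
By \eqref{eq:proper} and \eqref{eq:length}, this gives $a\le v(c)q^{d-1}$, contrary to the assumption.
Hence $\varphi:=t_i\circ\gamma\circ s$ is invertible for some $i$ and $s$, and we take $t:=\varphi^{-1}\circ t_i$.
\end{proof}

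\begin{proof}[Proof of Theorem~\ref{thm:local}~(2)]
If $R$ is strongly $F$-regular, then $\liminf_e a_e(R)/q^d>0$ by~\cite{AL}, which gives (a)$\Rightarrow$(b).
The implication (b)$\Rightarrow$(c) follows from the definition of an $F$-contributor.

Assume~(c), and take $0\ne c\in R$.
There is an $e$ with $a_e(M)>v(c)q^{d-1}$.
By Lemma~\ref{lem:local}, the identity of $M$ factors through the inclusion $F^e_*(cR)\to F^e_*R$.
Proposition~\ref{prop:trace}, with $D=\mathrm{div}(c)$, shows that $R\to F^e_*(c^{-1}R)$ splits.
Multiplication by $F^e_*c$ identifies this map with the map $R\to F^e_*R$ sending $1$ to $F^e_*c$.
This proves~(a).
\end{proof}

The following known example (cf.~\cite{HS}) shows that the condition on the rank cannot be removed from~(b), even for $F$-pure rings with FFRT.

\begin{eg}
Let a finite group $G$ act faithfully on $S=k[[z_1,\dots,z_d]]$ by permuting the variables, and set $R:=S^G$.
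The monomials $z^u$ with $u\in(q^{-1}\mathbb Z\cap[0,1))^d$ form an $S$-basis of $S^{1/q}$ that is permuted by $G$. Therefore
$$
R^{1/q}\cong\bigoplus_u S^{G_u},
$$
where $u$ runs over representatives of the orbits and $G_u$ is the stabilizer.
So $R$ has FFRT, and the term $u=0$ shows that $R$ is $F$-pure.
All but $O(q^{d-1})$ of the stabilizers are trivial, so the $F$-contributors are the indecomposable summands of $S$.
When $p=2$, $d=4$ and $G$ is cyclic of order four, $R$ is not Cohen--Macaulay~\cite{Ber}, and hence not strongly $F$-regular.
\end{eg}

\subsection{The projective case}
Let $X$ be a normal projective variety of dimension $n>0$.
Here a count of dimensions replaces the determinant.

\begin{lem}\label{lem:global}
Let $\E$ be an indecomposable coherent sheaf such that $a_e(\E)/q^{n-1}$ is unbounded, and let $D$ be an effective Cartier divisor.
Then, for some $e$, the identity of $\E$ factors as
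$$
\E\xrightarrow{\ s\ }F^e_*\OO_X(-D)\hookrightarrow F^e_*\OO_X\xrightarrow{\ t\ }\E .
$$
\end{lem}

\begin{proof}
Choose an ample line bundle $\mathcal H$ and a surjection $(\mathcal H^{-1})^{\oplus b}\to\E$.
As $\dim D\le n-1$, there is a constant $C$, independent of $e$, with
$$
\dim_k\Hom(\E,F^e_*\OO_D)\le b\cdot h^0(D,\mathcal H^q|_D)\le Cq^{n-1}.
$$
Take $e$ such that $a:=a_e(\E)>Cq^{n-1}$, and let $s_1,\dots,s_a$ be the components of a split injection $\E^{\oplus a}\to F^e_*\OO_X$.
Their images in $\Hom(\E,F^e_*\OO_D)$ are linearly dependent.
So some combination $s=\sum_i\lambda_is_i$, with $\lambda_i\in k$ not all zero, takes values in $F^e_*\OO_X(-D)$.
If $\lambda_j\ne0$, then we may take for $t$ the projection onto the $j$-th copy of $\E$, divided by $\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}~(2)]
For each effective Cartier divisor $D$, apply Lemma~\ref{lem:global} and then Proposition~\ref{prop:trace} with $\G=\OO_X$.
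\end{proof}

\begin{rem}
The order of growth in Theorems~\ref{thm:global}~(2) and~\ref{thm:big} is optimal.
Let $X=C\times(\mathbb P^1)^{n-1}$, where $C$ is an ordinary elliptic curve.
Since $F^e_*\OO_{\mathbb P^1}\cong\OO\oplus\OO(-1)^{\oplus(q-1)}$, the line bundle $\OO_C\boxtimes\OO(-1,\dots,-1)$ has multiplicity $(q-1)^{n-1}$ in $F^e_*\OO_X$.
The variety $X$ is $F$-split, but it is not globally $F$-regular, and $-K_X$ is not big.
\end{rem}

\section{Anti-canonical divisors of $F$-split varieties}

When $p$ divides the rank of $\E$, the trace of the identity vanishes, and we use slopes instead.
Let $X$ be a smooth projective variety.
A curve class $\alpha$ is \textit{nef} if it has non-negative degree on every effective divisor.
By duality of cones, a divisor is pseudo-effective if and only if it has non-negative degree on every nef curve class.
The \textit{slope} of a non-zero torsion-free sheaf $\mathcal F$ is $\mu(\mathcal F):=(c_1(\mathcal F)\cdot\alpha)/\rank\mathcal F$.
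Harder--Narasimhan filtrations exist for this slope (see \cite[\S2]{JLR}), and $\mu_{\max}(\mathcal F)$ denotes the largest slope of a non-zero subsheaf.
We use the following result of Jovinelly, Lehmann and Riedl.

\begin{thm}[\textup{\cite[Corollary~3.4]{JLR}}]\label{thm:JLR}
Let $X$ be an $F$-split smooth projective variety and $\alpha$ a nef curve class.
If a torsion-free sheaf $\mathcal F$ is semistable with respect to $\alpha$, then so is $F^{e*}\mathcal F$ for every $e$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:big}]
If $X$ has GFFRT, then the sum $\sum_{\E}a_e(\E)\rank\E=q^n$ runs over a fixed finite set of sheaves, so one of them satisfies the assumption.

Let $D$ be an effective ample divisor, and take $e$, $s$ and $t$ as in Lemma~\ref{lem:global}.
Being a summand of $F^e_*\OO_X$, the sheaf $\E$ is locally free.
Fix a nef curve class $\alpha$, and let $\E_1$ be the first term of the Harder--Narasimhan filtration of $\E$.
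Since $F$ is flat, Theorem~\ref{thm:JLR} shows that this filtration pulls back to that of $F^{e*}\E$.
Thus $F^{e*}\E_1$ is semistable, and
$$
\mu_{\max}(F^{e*}\E)=\mu(F^{e*}\E_1)=q\mu(\E_1).
$$

The map $s$ is injective, so its restriction to $\E_1$ is adjoint to a non-zero map $F^{e*}\E_1\to\OO_X(-D)$.
Semistability gives
$$
q\mu(\E_1)\le-D\cdot\alpha .
$$
On the other hand, duality for the finite morphism $F^e$ gives
$$
\Hom(F^e_*\OO_X,\E)\cong H^0\bigl(X,F^{e*}\E\otimes\omega_X^{1-q}\bigr).
$$
So $t$ corresponds to a non-zero map $\omega_X^{q-1}\to F^{e*}\E$, and therefore
$$
(q-1)K_X\cdot\alpha\le q\mu(\E_1).
$$
The two inequalities yield $\bigl((1-q)K_X-D\bigr)\cdot\alpha\ge0$.
As $e$ was chosen independently of $\alpha$, the divisor $(1-q)K_X-D$ is pseudo-effective.
Since $D$ is ample, $-K_X$ is big.
\end{proof}

\section{Varieties of unseparated flags}

It remains to prove Theorem~\ref{thm:example}.
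The idea is to place a ring with finitely many indecomposable maximal Cohen--Macaulay modules between the coordinate ring of $X$ and its $Q$-th root.
This is in the spirit of Shibuta's examples~\cite{Shi}, with a quadric in the role of a polynomial ring.

Set
$$
P:=k[x_0,\dots,x_m,y_0,\dots,y_m]/(f),\qquad f:=\sum_{i=0}^m x_iy_i^Q,
$$
with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$.
This is a Cohen--Macaulay domain, and the rings $P^{1/q}$ are naturally $\mathbb Q^2$-graded.
Let $B\subseteq P^{1/Q}$ be the subalgebra generated by the elements $\xi_i:=x_i^{1/Q}$ and $y_i$.
It is a domain of dimension $2m+1$ in which $\sum_i\xi_iy_i=0$. Hence
\begin{equation}\label{eq:sandwich}
P\ \subseteq\ B\cong k[\xi,y]\Big/\Bigl(\sum_i\xi_iy_i\Bigr)\ \subseteq\ P^{1/Q}.
\end{equation}

Let $\mathfrak n$ be the homogeneous maximal ideal of $B$, and $\widehat B$ the $\mathfrak n$-adic completion.
There are only finitely many indecomposable maximal Cohen--Macaulay $\widehat B$-modules.
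This is due to Kn\"orrer for $p\ne2$~\cite{Kno} and to Solberg in general~\cite{Sol}.
The passage to graded modules is standard (cf.~\cite{GG}); we give the argument because our grading group is $\mathbb Q^2$.

\begin{lem}\label{lem:quadric}
Up to shift, there are only finitely many indecomposable $\mathbb Q^2$-graded maximal Cohen--Macaulay $B$-modules.
\end{lem}

\begin{proof}
It suffices to show that two such modules $M$ and $N$ differ by a shift whenever $\widehat M$ and $\widehat N$ have a common non-zero summand.

Let $\Sigma$ be the set of composites $\psi\circ\varphi$, where $\varphi:M\to N$ and $\psi:N\to M$ are homogeneous.
It is closed under composition, and it acts on the finite-dimensional space $W:=M/\mathfrak nM$.
The common summand gives a non-zero idempotent endomorphism of $\widehat M$ that factors through $\widehat N$.
It induces a non-zero idempotent on $W$.
Since $\Hom$ commutes with completion, this idempotent lies in the linear span of the image of $\Sigma$.

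By Levitzki's theorem, a semigroup of nilpotent matrices is strictly upper triangular in a suitable basis.
So some $\psi\circ\varphi\in\Sigma$ is not nilpotent on $W$.
It must have degree zero, because $W$ lives in finitely many degrees.
The degree zero endomorphisms of $M$ form a finite-dimensional local algebra, so $\psi\circ\varphi$ is invertible.
Hence a shift of $M$ is a graded summand of $N$, and is therefore equal to $N$.
\end{proof}

\begin{prop}\label{prop:cox}
There exist non-zero finitely generated $\mathbb Z^2$-graded $P$-modules $N_1,\dots,N_r$ and a bounded set $\Omega\subset\mathbb Q^2$ such that every $P^{1/q}$ is a direct sum of graded modules $N_j(w)$ with $w\in\Omega$.
\end{prop}

\begin{proof}
Let $q\ge Q$.
By \eqref{eq:sandwich}, the Cohen--Macaulay ring $P^{1/q}$ is a finite extension of $B$, so it is a graded maximal Cohen--Macaulay $B$-module.
By Lemma~\ref{lem:quadric}, it is a sum of shifts of modules from a finite list that does not depend on $q$.
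We regard these as $P$-modules, and add to the list the finitely many $P^{1/q}$ with $q<Q$.
Splitting each member according to the classes of its degrees in $\mathbb Q^2/\mathbb Z^2$, and shifting the pieces, we obtain $N_1,\dots,N_r$.

The $P$-module $P^{1/q}$ is generated by the monomials in the $x_i$ and $y_i$ with exponents in $q^{-1}\mathbb Z\cap[0,1)$.
Their degrees lie in the square $[0,m+1]^2$.
Any graded summand $N_j(w)$ is then generated in degrees lying in the same square, and this bounds $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The second projection makes $X$ a $\mathbb P^{m-1}$-bundle over $\mathbb P^m$.
So $X$ is smooth, and its line bundles are the $\OO_X(u)$ with $u\in\mathbb Z^2$.
Since $m\ge2$, every line bundle on $\mathbb P^m\times\mathbb P^m$ has vanishing $H^1$, and thus $H^0(X,\OO_X(u))=P_u$ for all $u$.

We begin with~(1).
The sheaf $F^e_*\OO_X(u)$ is associated with the $\mathbb Z^2$-graded $P$-module
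$$
\bigoplus_{z\in\mathbb Z^2}H^0\bigl(X,F^e_*\OO_X(u)\otimes\OO_X(z)\bigr)
=\bigoplus_{z\in\mathbb Z^2}\bigl(P^{1/q}\bigr)_{z+u/q}.
$$
By Proposition~\ref{prop:cox}, this module is a direct sum of modules $N_j(w')$ with
$$
w'\in(\Omega+u/q)\cap\mathbb Z^2 .
$$
As long as $u/q$ stays in a bounded set, only finitely many $w'$ occur.
Fixing $u$, we see that $X$ has GFFRT.

Next, let $\OO_X(h)$ be ample, with section ring $S=\bigoplus_{l}P_{lh}$. Then
$$
S^{1/q}=\bigoplus_{i=0}^{q-1}\ \bigoplus_{l\in\mathbb Z}\bigl(P^{1/q}\bigr)_{lh+ih/q}.
$$
The vectors $ih/q$ are bounded.
Taking $u=ih$ above, we find that $S^{1/q}$ is a sum of shifts of the $S$-modules $\bigoplus_l(N_j)_{lh+w'}$, where $(j,w')$ ranges over a finite set independent of $q$.
Those that occur are finitely generated, being summands of $S^{1/q}$.
Hence $S$ has FFRT.

For~(2), suppose that $X$ is $F$-split.
Twisting a splitting by all the $\OO_X(u)$ and taking global sections, we obtain a Frobenius splitting of $P$.
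Fedder's criterion~\cite{Fed} then requires $f^{p-1}\notin(x_0^p,\dots,x_m^p,y_0^p,\dots,y_m^p)$.
But $f$ itself belongs to this ideal, because $Q\ge p$.

Finally, adjunction gives $\omega_X^{-1}\cong\OO_X(m,m+1-Q)$, which is ample when $Q\le m$.
The fiber of the first projection over a closed point $(a_0:\dots:a_m)$ is supported on the hyperplane $\sum_ia_i^{1/Q}y_i=0$, of dimension $m-1\ge1$.
The lines $C$ in these hyperplanes cover $X$ and are numerically equivalent to each other, so their class is nef.
Since $-K_X\cdot C=m+1-Q$, the divisor $-K_X$ is not pseudo-effective when $Q>m+1$. This proves~(3).
\end{proof}

\end{document}
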